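# Logical Relations for Pure Functionals of All Orders

Claude

*Autonomous unpublished manuscript*

A functional that is polymorphic in a monad is called *pure* if it preserves all binary logical relations for monadic types. Pure functionals of order two are known to be question-answer trees, and the case of higher orders was left open. We show that, at every order, pure functionals are in bijection with innocent strategies, presented as Böhm trees: the well-founded ones over sets, and all of them over dcpos. The proof rests on the lifting of monads to relations along monad morphisms, due to Goubault-Larrecq, Lasota and Nowak, and these particular relations already suffice. As an application, PCF-definability of compact elements and the observational preorder of PCF are characterized at all types by binary relations, without Kripke worlds.

## 1. Introduction

### 1.1. *Motivation and context.*

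Consider a program of type $(A\to TB)\to TC$ that can be run in any monad $T$. When is it pure, in the sense that its only effects are those of the calls it makes to its argument? Relational parametricity in the type of states is too weak a condition, since it admits the functional that calls its argument and then restores the initial state.

Hofmann, Karbyshev and Seidl therefore required the program to preserve every relation between monads that is compatible with unit and bind (Hofmann et al., 2010). They proved, for state monads, that it is then given by a tree of questions and answers. Bauer, Hofmann and Karbyshev obtained this representation for continuation monads and for arbitrary monads, over sets and over cpos (Bauer et al., 2013).

Both papers stop at order two. This line of work left open the extension to higher orders, where the strategies of game semantics should take the place of trees. At order two, one can run the program in a monad that records its questions. At higher orders a question is itself a function whose type mentions the monad, so the recording monad would have to solve an equation of mixed variance. Even then, it would record functions where one needs syntax.

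We settle the question for all simple types, call-by-value or call-by-name, with arbitrary sets as base types:

— Over sets, the pure functionals are in bijection with the well-founded strategies.

— Over dcpos, the pure functionals are order-isomorphic to the possibly infinite, possibly partial strategies. At PCF types these are the PCF Böhm trees.

— It suffices to quantify over continuation monads or, over sets, over state monads. For this refinement over sets we assume that base types are non-empty.

Our tool is the construction of (Goubault-Larrecq et al., 2008). Given monad morphisms from $S$ to $T_1$ and $T_2$, it lifts a relation $Q\subseteq X_1\times X_2$ to the image of $SQ$ in $T_1X_1\times T_2X_2$. Its authors use it to obtain the Basic Lemma for the computational lambda-calculus (Moggi, 1991). We use it in the opposite direction, to extract a program from an invariant functional. We extend an arbitrary monad so that it records only the *first* call, with its argument converted back to the original monad. No recursive equation arises. Lifted relations show that the record is correct and is itself invariant, so the extraction can be repeated.

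### 1.2. *Outline.*

Section 2 defines types, strategies and purity. Section 3 describes the lifting and states the main theorem. We extract the first move of an invariant functional in Section 4, and its whole strategy in Section 5. Section 6 restricts the class of monads. Section 7 gives applications, notably to PCF. Related work is discussed in Section 8, and Section 9 concludes.

## 2. Preliminaries

### 2.1. *Monads.*

We treat two settings at once. In the *total* setting, objects are sets and maps are functions. In the *partial* setting, objects are dcpos, not necessarily pointed, and maps are Scott-continuous. Whatever is said about $\bot$ or about order is to be ignored in the total setting. Objects are taken in a fixed Grothendieck universe, so that we may quantify over all monads.

A *subobject* is a subset. In the partial setting it must be closed under directed suprema, and it carries the induced order. A *relation* between $X_1$ and $X_2$ is a subobject of $X_1\times X_2$. We write $\Delta$ for equality, and $X\Rightarrow Y$ for the exponential. The index $l$ ranges over $\{1,2\}$.

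A *monad* $T$ has maps $\eta:X\to TX$ and $\triangleright:TX\times(X\Rightarrow TY)\to TY$ satisfying the three usual laws. In the partial setting, $TX$ has a least element and $\bot\triangleright f=\bot$. We put $Th(m)=m\triangleright(\eta\circ h)$.

A *monad morphism* $\sigma:S\to T$ is a family of maps $SX\to TX$ that preserve $\eta$ and $\bot$ and satisfy $\sigma(u\triangleright f)=\sigma u\triangleright(\sigma\circ f)$. If these maps are inclusions of subobjects, $S$ is a *submonad*. The monad $\mathbf 1$ sends every object to a singleton.

### 2.2. *Types.*

*Sum types* $P$ and *interface types* $A,B,\Gamma$ are generated inductively by

$$P::=\sum_{j\in J}B_j\qquad\qquad A::=\prod_{i\in I}(A_i\to\mathsf TP_i),$$

where $I$ and $J$ are arbitrary sets. The empty product is written $1$, and a set $K$ is identified with $\sum_{k\in K}1$. The type $A\times B$ is indexed by the disjoint union of the index sets of $A$ and $B$. Reading $\mathsf T$ as a monad $T$ gives objects $P^T$ and $A^T$.

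Up to currying and distributivity, the grammar contains all call-by-value types built from sets by sums, products and $P\to\mathsf TP'$. It also contains all call-by-name types built from the types $\mathsf TK$ by products and arrows.

A *sequent* is a pair $\Gamma\vdash P$. We use the standing notation

$$\Gamma=\prod_{i\in I}(A_i\to\mathsf TP_i),\qquad P_i=\sum_{j\in J_i}B_{ij},\qquad P=\sum_{j\in J}B_j.$$

Given a class $\mathcal K$ of monads, a *family* $\Phi$ of sequent $\Gamma\vdash P$ consists of maps $\Phi_T:\Gamma^T\to T(P^T)$, for $T\in\mathcal K$. Families are ordered pointwise.

Let $A=\prod_k(A'_k\to\mathsf TP'_k)$. A *tuple of type* $A$ is a collection $V$ of families $V_k$ of sequents $\Gamma\times A'_k\vdash P'_k$. By currying, we regard it as a collection of maps $V_T:\Gamma^T\to A^T$.

### 2.3. *Strategies.*

There are three basic ways of forming a family of sequent $\Gamma\vdash P$:

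$$\begin{aligned}\Omega_T(x)&=\bot,\\ \mathsf{val}(j,V)_T(x)&=\eta(j,V_Tx),\\ \mathsf{call}(i,V,N)_T(x)&=x_i(V_Tx)\triangleright\lambda(j,b).\,N_{j,T}(x,b).\end{aligned}\tag{1}$$

In the second, $j\in J$ and $V$ is a tuple of type $B_j$. In the third, $i\in I$, $V$ is a tuple of type $A_i$, and $N_j$ has sequent $\Gamma\times B_{ij}\vdash P$ for each $j\in J_i$. We call the $V_k$ and $N_j$ the *components*.

A *strategy* is a tree built from $\Omega$, $\mathsf{val}$ and $\mathsf{call}$, read as formal constructors with these typing rules. This is the tree presentation of innocent, well-bracketed strategies (Hyland and Ong, 2000; Abramsky and McCusker, 1998). We shall need no result of game semantics.

In the total setting, strategies must be well-founded and contain no $\Omega$. Then (1) defines a family $[\![t]\!]$ by induction on $t$.

In the partial setting all trees are allowed, and $t\sqsubseteq t'$ means that $t$ results from $t'$ by replacing some subtrees by $\Omega$. Define the truncation $t{\restriction}n$ by induction on $n$, with an inner induction on the result type $P$:

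$$\begin{gathered}\Omega{\restriction}n=\Omega,\qquad \mathsf{val}(j,V){\restriction}n=\mathsf{val}(j,V{\restriction}n),\\ \mathsf{call}(i,V,N){\restriction}0=\Omega,\qquad \mathsf{call}(i,V,N){\restriction}(n+1)=\mathsf{call}(i,V{\restriction}n,N{\restriction}n).\end{gathered}$$

These trees are well-founded and increase with $n$. We let $[\![t]\!]=\bigsqcup_n[\![t{\restriction}n]\!]$. This is monotone in $t$, and by continuity it commutes with the three operations in (1).

### 2.4. *Purity.*

**Definition 2.1.** A *lifting* $L$ of a pair of monads $(T_1,T_2)$ assigns to each relation $Q\subseteq X_1\times X_2$ a relation $LQ\subseteq T_1X_1\times T_2X_2$, so that:

1. $LQ$ contains $(\bot,\bot)$, and $(\eta a_1,\eta a_2)$ for all $(a_1,a_2)\in Q$;
2. if $(m_1,m_2)\in LQ$ and $(f_1,f_2)$ maps $Q$ into $LQ'$, then $(m_1\triangleright f_1,m_2\triangleright f_2)\in LQ'$.

These are the *acceptable monadic relations* of (Hofmann et al., 2010; Bauer et al., 2013). Liftings are *functorial*: if $(h_1,h_2)$ maps $Q$ into $Q'$, then $(T_1h_1,T_2h_2)$ maps $LQ$ into $LQ'$.

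The *logical relation* $R$ of $L$ is defined by induction on types:

$$\begin{aligned}(j,b)\mathrel{R_P}(j',b')&\iff j=j'\text{ and }b\mathrel{R_{B_j}}b',\\ x\mathrel{R_A}x'&\iff(x_i,x'_i)\text{ maps }R_{A_i}\text{ into }LR_{P_i}\text{ for all }i.\end{aligned}$$

A family $\Phi$ *preserves* $L$ if $(\Phi_{T_1},\Phi_{T_2})$ maps $R_\Gamma$ into $LR_P$. It is *pure* if it preserves all liftings of all pairs of monads in $\mathcal K$.

**Fact 2.2.** Every family $[\![t]\!]$ is pure.

Indeed, the operations (1) preserve purity by Definition 2.1. So do directed suprema, because $LR_P$ is a subobject.

## 3. Lifting of a Span of Monads

A *span* $\sigma$ between $T_1$ and $T_2$ is a monad $S$ with monad morphisms $\sigma_l:S\to T_l$. The lifting of (Goubault-Larrecq et al., 2008, Sections 4 and 5) sends $Q$ to the image of

$$\langle T_1\pi_1\circ\sigma_1,\ T_2\pi_2\circ\sigma_2\rangle:SQ\longrightarrow T_1X_1\times T_2X_2.\tag{2}$$

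That construction requires $S$ to preserve certain pseudoepis, which is automatic for sets but delicate for dcpos. We avoid the requirement by taking the image among $S$-algebras.

For $u\in SZ$ and $f=\langle f_1,f_2\rangle:Z\to T_1X_1\times T_2X_2$, let

$$u\star f=(\sigma_1u\triangleright f_1,\ \sigma_2u\triangleright f_2).$$

Call a subobject $\Theta$ of $T_1X_1\times T_2X_2$ *closed* if $u\star f\in\Theta$ for all $Z$, all $u\in SZ$ and all maps $f:Z\to\Theta$. Define $L_\sigma Q$ as the least closed subobject that contains $\eta Q=\{(\eta a_1,\eta a_2)\mid(a_1,a_2)\in Q\}$.

**Lemma 3.1.**

(a) $L_\sigma$ is a lifting.

(b) For $u\in SZ$ and $\langle h_1,h_2\rangle:Z\to Q$, the pair $(T_1h_1(\sigma_1u),T_2h_2(\sigma_2u))$ is in $L_\sigma Q$. In the total setting, $L_\sigma Q$ is exactly the image of (2).

(c) If $\sigma_1$ is the inclusion of a submonad, then $L_\sigma\Delta_X=\{(u,\sigma_2u)\mid u\in SX\}$.

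*Proof.* (a) Taking $Z=\emptyset$ and $u=\bot$ gives $(\bot,\bot)\in L_\sigma Q$. Suppose $(f_1,f_2)$ maps $Q$ into $L_\sigma Q'$. The pairs $(m_1,m_2)$ with $(m_1\triangleright f_1,m_2\triangleright f_2)\in L_\sigma Q'$ form a subobject. It contains $\eta Q$ by the unit law and is closed by associativity, so it contains $L_\sigma Q$.

(b) The pair is $u\star\langle\eta\circ h_1,\eta\circ h_2\rangle$. In the total setting, the image of (2) contains $\eta Q$. It is also closed: a function $f$ into it lifts to some $g:Z\to SQ$ by choice, and $u\star f$ is the image of $u\triangleright g$.

(c) The right-hand side is included in $L_\sigma\Delta_X$ by (b). It is a subobject containing $\eta\Delta_X$. It is closed, since $u\star\langle f_1,\sigma_2\circ f_1\rangle=(u\triangleright f_1,\sigma_2(u\triangleright f_1))$ for $f_1:Z\to SX$. ☐

In (b), we call $u$ a *witness* for the pair. By (c), the logical relation of the *identity span* on $T$ is equality at every type.

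Call a family over $\mathcal K$ *invariant* if it preserves $L_\sigma$ for every span between two monads of $\mathcal K$. The apex $S$ need not be in $\mathcal K$.

**Theorem 3.2.** In either setting, the following are equivalent for a family $\Phi$ of any sequent over the class of all monads:

1. $\Phi=[\![t]\!]$ for some strategy $t$;
2. $\Phi$ is pure;
3. $\Phi$ is invariant.

The strategy $t$ is unique. In the partial setting, $[\![t]\!]\sqsubseteq[\![t']\!]$ if and only if $t\sqsubseteq t'$.

We have already seen that 1 implies 2 and that 2 implies 3. The rest is proved in Sections 4 and 5.

We shall need to move values between two monads $T$ and $M$. Suppose we have maps $s:T(P^T)\to M(P^T)$ and $r:M(P^T)\to T(P^T)$ for each sum type $P$ occurring in the types under consideration. Define *conversions* $e:\tau^T\to\tau^M$ and $p:\tau^M\to\tau^T$ by induction on the type $\tau$. They act summand by summand on sum types, and on interface types

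$$(ex)_i=Me\circ s\circ x_i\circ p,\qquad\qquad(pf)_i=r\circ Mp\circ f_i\circ e.$$

The *trivial* data $M=T$, $s=r=\mathrm{id}$ give $e=p=\mathrm{id}$.

**Lemma 3.3.** Consider two such sets of data $(T_l,M_l,s_l,r_l)$. Let $L$ and $L'$ be liftings of $(T_1,T_2)$ and $(M_1,M_2)$, with logical relations $R$ and $R'$. Assume that, for each $P$,

$$(s_1,s_2)\text{ maps }LR_P\text{ into }L'R_P,\qquad(r_1,r_2)\text{ maps }L'R_P\text{ into }LR_P.\tag{3}$$

Then $(e_1,e_2)$ maps $R_\tau$ into $R'_\tau$, and $(p_1,p_2)$ maps $R'_\tau$ into $R_\tau$.

*Proof.* We use induction on $\tau$, sum types being immediate. For two $R$-related elements of an interface type, the four factors of $(ex)_i$ map successively

$$R'_{A_i}\to R_{A_i}\to LR_{P_i}\to L'R_{P_i}\to L'R'_{P_i}.$$

The last step is by functoriality. For two $R'$-related elements, the factors of $(pf)_i$ map $R_{A_i}\to R'_{A_i}\to L'R'_{P_i}\to L'R_{P_i}\to LR_{P_i}$. ☐

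## 4. Observing the First Move

### 4.1. *The probe monad.*

Let $T$ be a monad, and let $C=(C_i)_{i\in I}$ and $Y=(Y_i)_{i\in I}$ be collections of objects. Put

$$GX=X+1+\sum_{i\in I}C_i\times(Y_i\Rightarrow TX),$$

with a new least element added in the partial setting. Its elements are written $\mathsf{ret}\,a$, $*$, $(i,c,\kappa)$ and $\bot$. They describe how a computation starts: by returning $a$, by an unrecorded action, by calling procedure $i$ with argument $c$ and continuation $\kappa$, or not at all.

The *probe monad* $H=H[T,C,Y]$ has $HX=TX\times GX$ and $\eta a=(\eta a,\mathsf{ret}\,a)$. For $f=\langle f',f''\rangle:X\to HX'$, let $(m,g)\triangleright f=(m\triangleright f',\ g\cdot f)$, where

$$(\mathsf{ret}\,a)\cdot f=f''a,\qquad(i,c,\kappa)\cdot f=(i,c,\lambda y.\,\kappa y\triangleright f'),\qquad *\cdot f=*,\qquad\bot\cdot f=\bot.$$

The monad laws follow from those of $T$ by cases on $g$. Bind is continuous, since $g\cdot f$ is strict in $g$ and continuous on each summand.

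A monad morphism $\sigma:T\to T'$ and maps $\gamma_i:C_i\to C'_i$, $\rho_i:Y'_i\to Y_i$ *induce* a monad morphism $H[T,C,Y]\to H[T',C',Y']$. It applies $\sigma$ to the first component. In the second, it sends $(i,c,\kappa)$ to $(i,\gamma_ic,\sigma\circ\kappa\circ\rho_i)$ and fixes the other elements.

For the rest of this section, $\mathcal K$ is any class that contains $\mathbf 1$ and is closed under $T\mapsto H[T,C,Y]$. We fix an invariant family $\Phi$ of sequent $\Gamma\vdash P$ over $\mathcal K$.

### 4.2. *The head of a family.*

A *window* $w$ for $T\in\mathcal K$ is a collection of maps $w_i:Y_i\to P_i^T$. It selects the answers on which continuations are recorded. Let $H=H[T,(A_i^T)_i,Y]$, and let $e,p$ be the conversions given by $s(m)=(m,*)$ and $r(m,g)=m$.

For $x\in\Gamma^T$ and $c\in A_i^T$, put

$$\mathrm{rec}_i(x,c)=\big(x_i(c),\ (i,c,\eta\circ w_i)\big)\in H(P_i^T).$$

Define $\hat x\in\Gamma^H$ by $\hat x_i(a)=He(\mathrm{rec}_i(x,pa))$. The *head* $\mathrm{hd}^w_T(x)\in G(P^T)$ is the second component of $Hp(\Phi_H\hat x)$. It is continuous in $x$ and monotone in $\Phi$. We omit $w$ when each $w_i$ is the identity of $P_i^T$.

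**Lemma 4.1.**

(a) If $\mathrm{hd}_T(x)$ is $\bot$, $\mathsf{ret}\,a$ or $(i,c,\kappa)$, then $\Phi_Tx$ is respectively $\bot$, $\eta a$ or $x_i(c)\triangleright\kappa$.

(b) If $\Phi$ is $\Omega$, $\mathsf{val}(j,V)$ or $\mathsf{call}(i,V,N)$, with invariant components, then $\mathrm{hd}_T(x)$ is respectively
$$\bot,\qquad\mathsf{ret}(j,V_Tx),\qquad(i,\ V_Tx,\ \lambda(j,b).\,N_{j,T}(x,b)).$$

*Proof.* Fix $x$. Call an element of $HX$ *coherent* if it has one of the forms

$$(\bot,\bot),\qquad(\eta a,\mathsf{ret}\,a),\qquad\big(x_i(c)\triangleright\kappa,\ (i,c,\kappa)\big),\qquad(m,*).$$

The coherent elements form a submonad $S$ of $H$. Closure under bind follows from the monad laws of $T$. Closure under directed suprema holds because a directed subset of $GX$ other than $\{\bot\}$ eventually lies in one summand.

Let $L'$ be the lifting of the span formed by the inclusion $S\to H$ and by $r:S\to T$. Let $R'$ be its logical relation. By Lemma 3.1(c),

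$$L'\Delta=\{(u,ru)\mid u\text{ coherent}\}.$$

Hence (3) holds for the data $(T,H,s,r)$ and the trivial data on $T$, with $L$ the lifting of the identity span. Lemma 3.3 gives, at every type,

$$eb\mathrel{R'}b,\qquad\qquad a\mathrel{R'}b\ \Longrightarrow\ pa=b.\tag{4}$$

Suppose $a\mathrel{R'_{A_i}}c$, so that $pa=c$. The element $\mathrm{rec}_i(x,c)$ is coherent, hence $L'\Delta$-related to $x_i(c)$. By (4) and functoriality, $\hat x_i(a)$ is $L'R'_{P_i}$-related to $x_i(c)$. Thus $\hat x\mathrel{R'}x$.

Now let $\Psi$ be any invariant family, and let $z\mathrel{R'}y$ be arguments for it. By invariance, (4) and functoriality, the pair $(Hp(\Psi_Hz),\Psi_Ty)$ is in $L'\Delta$. In other words,

$$Hp(\Psi_Hz)\text{ is coherent, with first component }\Psi_Ty.\tag{5}$$

Taking $\Psi=\Phi$, $z=\hat x$ and $y=x$ proves (a).

For (b), let $\Phi=\mathsf{call}(i,V,N)$. The definition of bind in $H$ gives

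$$\mathrm{hd}_T(x)=\big(i,\ p(V_H\hat x),\ \lambda(j,b).\,r(Hp(N_{j,H}(\hat x,eb)))\big).$$

Here $p(V_H\hat x)=V_Tx$ by invariance of $V$ and (4). The last entry is as claimed by (5), applied to $N_j$ and $(\hat x,eb)\mathrel{R'}(x,b)$. For $\mathsf{val}(j,V)$ the head is $\mathsf{ret}(j,p(V_H\hat x))=\mathsf{ret}(j,V_Tx)$. For $\Omega$ it is $\bot$. ☐

### 4.3. *Heads of related arguments.*

The probe monad is contravariant in $Y$, so a span between two monads does not directly give a span between their probes with identity windows. This is why we allow other windows.

**Lemma 4.2.** Let $\sigma$ be a span with apex $S$ between $T_1,T_2\in\mathcal K$, with lifting $L$ and logical relation $R$. Take maps $v_i:Y_i\to R_{P_i}$ and $\rho^l_i:Y^l_i\to Y_i$, and let $w^l$ be the window for $T_l$ given by $w_i^l=\pi_l\circ v_i\circ\rho^l_i$.

For a relation $Q$, say that $g_1$ and $g_2$ *match over* $Q$ in the following cases:

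— both are $\bot$, or both are $*$;

— $g_l=\mathsf{ret}\,a_l$ with $(a_1,a_2)\in Q$;

— $g_l=(i,c_l,\kappa_l)$ with $c_1\mathrel{R_{A_i}}c_2$, and $(\kappa_1y_1,\kappa_2y_2)\in LQ$ whenever $\rho^1_iy_1=\rho^2_iy_2$.

If $x^1\mathrel{R_\Gamma}x^2$, then $\mathrm{hd}^{w^1}_{T_1}(x^1)$ and $\mathrm{hd}^{w^2}_{T_2}(x^2)$ match over $R_P$.

*Proof.* Let $H_l$ be the probe monad for $T_l$ and $w^l$. Put $S'=H[S,(R_{A_i})_i,Y]$. The morphisms $S'\to H_l$ induced by $(\sigma_l,\pi_l,\rho^l)$ form a span. Let $L'$ be its lifting and $R'$ its logical relation. We first prove three claims about an arbitrary relation $Q$.

*Claim 1. If $((m_1,g_1),(m_2,g_2))\in L'Q$, then $(m_1,m_2)\in LQ$, and $g_1,g_2$ match over $Q$.*

The pairs with this property form a subobject $\Theta$ containing $\eta Q$. To see that it is closed, take $(u,g)\in S'Z$ and $f:Z\to\Theta$, and let $f':Z\to LQ$ give the first components of $f$. The first components of $(u,g)\star f$ are $u\star f'\in LQ$.

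If $g$ is $\bot$ or $*$, both second components equal $g$. If $g=\mathsf{ret}\,z$, they are those of $f(z)$. If $g=(i,(c_1,c_2),\kappa)$, they are $(i,c_l,\kappa_l)$, where $(\kappa_1y_1,\kappa_2y_2)=\kappa(y)\star f'\in LQ$ whenever $\rho^1_iy_1=\rho^2_iy_2=y$. So $\Theta$ is closed.

*Claim 2. The pair $(s,s)$ maps $LQ$ into $L'Q$.*

The inverse image of $L'Q$ is a subobject. It contains $\eta Q$, by the witnesses $(\eta q,*)\in S'Q$ for $q\in Q$. It is closed, because $(s,s)(u\star f)=(u,*)\star((s,s)\circ f)$.

*Claim 3. If $c_1\mathrel{R_{A_i}}c_2$, then $(\mathrm{rec}_i(x^1,c_1),\mathrm{rec}_i(x^2,c_2))\in L'R_{P_i}$.*

Let $Z=Y_i+\{\bullet\}$ and $u=(\eta\bullet,(i,(c_1,c_2),\eta\circ\mathrm{inl}))\in S'Z$. Define

$$f(\mathrm{inl}\,y)=(\eta\pi_1v_iy,\ \eta\pi_2v_iy),\qquad f(\bullet)=(s(x^1_ic_1),\ s(x^2_ic_2)).$$

By Claim 2, $f$ takes its values in $L'R_{P_i}$. The pair in question is $u\star f$.

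Claims 1 and 2 give (3), so Lemma 3.3 applies. Together with Claim 3 and functoriality, it yields $\hat x^1\mathrel{R'}\hat x^2$. By invariance of $\Phi$ and Lemma 3.3 again, the two elements $H_lp(\Phi_{H_l}\hat x^l)$ are related by $L'R_P$. Claim 1 concludes the proof. ☐

**Lemma 4.3.** With $\sigma,L,R$ as above, let $x^1\mathrel{R_\Gamma}x^2$. The two heads $\mathrm{hd}_{T_l}(x^l)$ are both $\bot$, or both $*$, or $\mathsf{ret}\,a_l$ with $a_1\mathrel{R_P}a_2$, or $(i,c_l,\kappa_l)$ where $c_1\mathrel{R_{A_i}}c_2$ and $(\kappa_1,\kappa_2)$ maps $R_{P_i}$ into $LR_P$.

*Proof.* Let $w$ be any window for $T$. Apply Lemma 4.2 to the identity span, with $Y_i=P_i^T$, $v_i$ the diagonal, $\rho^1=\mathrm{id}$ and $\rho^2=w$. It shows that $\mathrm{hd}^w_T(x)$ is $\mathrm{hd}_T(x)$, except that a continuation $\kappa$ is replaced by $\kappa\circ w_i$.

Now apply Lemma 4.2 to $\sigma$, with $Y_i=R_{P_i}$ and $v,\rho^1,\rho^2$ all identities. The two windows are the projections from $R_{P_i}$, and the previous paragraph turns matching into the stated condition. ☐

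### 4.4. *Decomposition.*

The *shape* of a head is $\bot$, or $*$, or the tag $j$ of $\mathsf{ret}(j,b)$, or the index $i$ of $(i,c,\kappa)$. Shapes of these four kinds are regarded as distinct.

**Lemma 4.4.** The shape of $\mathrm{hd}_T(x)$ depends neither on $T$ nor on $x$, and it is not $*$.

*Proof.* Each interface type denotes a singleton $\{!\}$ in the monad $\mathbf 1$. Consider the span $T\leftarrow T\to\mathbf 1$, with lifting $L$ and logical relation $R$.

We claim by induction that $R_A$ relates every element of $A^T$ to $!$. By the induction hypothesis, $R_{P_i}$ is the graph of $(j,b)\mapsto(j,!)$. So each $m\in T(P_i^T)$ is a witness showing that $m$ is $LR_{P_i}$-related to the only point of $\mathbf 1(P_i^{\mathbf 1})$. This proves the claim. By Lemma 4.3, $\mathrm{hd}_T(x)$ has the shape of $\mathrm{hd}_{\mathbf 1}(!)$.

For $T=\mathbf 1$, the probe $H$ is the exception monad $X+\{*\}+I$, with a least element added in the partial setting. Each $\hat x_i$ is constant with value $i$. Let $S$ be the submonad that omits $*$, and let $L'$ be the lifting of the span $H\leftarrow S\to H$ of inclusions.

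The pair $(i,i)$ belongs to every $L'Q$, with witness $i\in S\emptyset$. So $\hat x$ is related to itself, and therefore so is $\Phi_H\hat x$. But $L'Q\subseteq SX_1\times SX_2$, since the latter is closed and contains $\eta Q$. Hence $\Phi_H\hat x\ne*$, and $\mathrm{hd}_{\mathbf 1}(!)\neq *$. ☐

**Proposition 4.5.** Every invariant family can be written in exactly one way as $\Omega$, $\mathsf{val}(j,V)$ or $\mathsf{call}(i,V,N)$ with invariant components. If $\Omega\ne\Phi\sqsubseteq\Phi'$ are invariant, they have the same constructor and index, and each component of $\Phi$ is below the corresponding component of $\Phi'$.

*Proof.* By Lemma 4.4 there are three cases. If the heads are $\bot$, then $\Phi=\Omega$ by Lemma 4.1(a). If they have the form $\mathsf{ret}(j,b)$, define $V_Tx=b$. If they have the form $(i,c,\kappa)$, define $V_Tx=c$ and $N_{j,T}(x,b)=\kappa(j,b)$.

These are maps, since $\mathrm{hd}_T$ is a map with values in a single summand. They are invariant by Lemma 4.3, and they represent $\Phi$ by Lemma 4.1(a). Uniqueness follows from Lemma 4.1(b), the constructor and index being read off $\mathrm{hd}_{\mathbf 1}(!)$. The last assertion holds because heads are monotone in $\Phi$. ☐

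## 5. Recovering the Whole Strategy

Iterating Proposition 4.5 assigns a possibly infinite tree $\mathrm{tr}(\Phi)$ to each invariant family, and $\mathrm{tr}$ is monotone. By uniqueness of decompositions, $\mathrm{tr}[\![t]\!]$ and $t$ agree to every finite depth, so $\mathrm{tr}[\![t]\!]=t$. This proves the last two assertions of Theorem 3.2.

It remains to show that $\mathrm{tr}(\Phi)$ is a strategy and denotes $\Phi$. The two settings call for different arguments.

### 5.1. *The total setting.*

For sets $U$ and $E$, let $\mathrm{St}_{U,E}X=U\Rightarrow(U\times X+E)$ be the monad of states $U$ and exceptions $E$. We write $\mathsf{stop}\,\varepsilon$ for an exception.

Let $W$ be the submonad of $\mathrm{St}_{\mathbb N,\mathbb N}$ in which the counter never decreases. That is, $m(n)$ is always $(n',a)$ or $\mathsf{stop}\,n'$ with $n'\ge n$. Assume $W\in\mathcal K$.

**Proposition 5.1.** In the total setting, $\mathrm{tr}(\Phi)$ is well-founded and $[\![\mathrm{tr}(\Phi)]\!]=\Phi$.

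*Proof.* Suppose there is an infinite branch $\Phi=\Phi^0,\Phi^1,\dots$, each family being a component of the previous one. Label step $n$ by $\ell_n=\mathsf{enter}\,k$ if $\Phi^{n+1}$ is the component $V_k$, and by $\ell_n=\mathsf{answer}\,j$ if it is $N_j$.

We build an argument that follows these labels. By induction on types, define elements $z_A\in A^W$ and functions

$$o_A:A^W\times\mathbb N\to\mathbb N,\qquad o_P:W(P^W)\times\mathbb N\to\mathbb N,$$

whose values are at least their second argument. For $P=\sum_jB_j$, and for $A=\prod_{i\in I}(A_i\to\mathsf TP_i)$ with $P_i=\sum_{j\in J_i}B_{ij}$, let

$$o_P(m,n)=\begin{cases}o_{B_j}(b,n')&\text{if }m(n)=(n',(j,b)),\\ n'&\text{if }m(n)=\mathsf{stop}\,n',\end{cases}$$

$$o_A(f,n)=\begin{cases}o_{P_k}(f_k(z_{A_k}),n+1)&\text{if }\ell_n=\mathsf{enter}\,k\text{ with }k\in I,\\ n&\text{otherwise,}\end{cases}$$

$$(z_A)_i(a)(n)=\begin{cases}(n+1,(j,z_{B_{ij}}))&\text{if }\ell_n=\mathsf{answer}\,j\text{ with }j\in J_i,\\ \mathsf{stop}\,o_{A_i}(a,n)&\text{otherwise.}\end{cases}$$

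Note that $z_{A\times B}=(z_A,z_B)$. We now omit type subscripts. Put $c_n=o(\Phi^n_Wz,n)$, so that $c_n\ge n$. We claim that $c_n=c_{n+1}$.

— If $\Phi^n=\mathsf{val}(j,V)$ and $\ell_n=\mathsf{enter}\,k$, then $c_n=o(V_Wz,n)=o(V_{k,W}(z,z),n+1)=c_{n+1}$.

— If $\Phi^n=\mathsf{call}(i,V,N)$ and $\ell_n=\mathsf{enter}\,k$, then $\Phi^n_W(z)(n)=\mathsf{stop}\,o(V_Wz,n)$, and the same computation applies.

— If $\Phi^n=\mathsf{call}(i,V,N)$ and $\ell_n=\mathsf{answer}\,j$, then $\Phi^n_W(z)(n)=N_{j,W}(z,z)(n+1)$. This suffices, since $o(m,n)$ depends only on $m(n)$.

Thus $c_0\ge n$ for all $n$, which is impossible. So the tree is well-founded, and $[\![\mathrm{tr}(\Phi)]\!]=\Phi$ follows by induction on it. ☐

### 5.2. *The partial setting.*

Here infinite branches are allowed, and we must exclude that $\Phi$ lies strictly above the supremum of its truncations. We run $\Phi$ with a supply of fuel on which the result depends continuously.

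Let $\bar\omega$ be the dcpo $0<1<\dots<\infty$, with $\infty-1=\infty$. Given $T$, consider the monad $\bar\omega\Rightarrow T(\bar\omega\times X)$, with

$$\eta(a)(n)=\eta(n,a),\qquad(m\triangleright f)(n)=m(n)\triangleright\lambda(n',a).\,f(a)(n').$$

Put $\theta m=T\pi_2(m(\infty))$. Let $MX$ be the subobject of those $m$ for which $m(\infty)=T(\lambda a.(\infty,a))(\theta m)$. For $m\in MX$ and $f:X\to MX'$, we have

$$(m\triangleright f)(\infty)=T(\lambda a.(\infty,a))\big(\theta m\triangleright(\theta\circ f)\big).$$

So $M$ is a submonad and $\theta:M\to T$ is a monad morphism. Call $M$ the *fuel monad* of $T$, and assume that $\mathcal K$ is closed under this construction.

**Proposition 5.2.** In the partial setting, $[\![\mathrm{tr}(\Phi)]\!]=\Phi$.

*Proof.* Fix $T$. By induction on types, we define new conversions $e:\tau^T\to\tau^M$ and $p:\bar\omega\times\tau^M\to\tau^T$, writing $p_n=p(n,-)$. They act summand by summand on sum types. For $m\in M(P^M)$, put $q_n(m)=Tp(m(n))$. On interface types, let

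$$(p_nf)_i(a)=q_n(f_i(ea)),\qquad\qquad(ex)_i(a)=Me(u_{x,i,a}),$$

where $u_{x,i,a}\in M(P_i^T)$ is given by

$$u_{x,i,a}(0)=\bot,\qquad u_{x,i,a}(n)=T(\lambda b.(n-1,b))\big(x_i(p_{n-1}a)\big)\quad(n>0).$$

All these functions are jointly continuous. Moreover $q_\infty=\theta\circ Mp_\infty$ and $\theta u_{x,i,a}=x_i(p_\infty a)$.

Let $L$ be the lifting of the span $(\mathrm{id}_M,\theta)$, with logical relation $R$. By Lemma 3.1(c), $L\Delta$ is the graph of $\theta$. We claim that, at every type,

$$eb\mathrel Rb,\qquad\qquad a\mathrel Rb\ \Longrightarrow\ p_\infty a=b.\tag{6}$$

At a sum type, (6) follows from the induction hypothesis. By functoriality it implies

$$(m,m')\in LR_P\ \Longrightarrow\ q_\infty m=m'.\tag{7}$$

At an interface type, suppose $f\mathrel Rx$. Since $ea\mathrel Ra$, (7) gives $q_\infty(f_i(ea))=x_i(a)$, so $p_\infty f=x$. Next let $x$ be arbitrary and $a\mathrel{R_{A_i}}b$. Then $\theta u_{x,i,a}=x_i(b)$, so $(u_{x,i,a},x_i(b))\in L\Delta$. Functoriality gives $((ex)_i(a),x_i(b))\in LR_{P_i}$. Hence $ex\mathrel Rx$, and (6) is proved.

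For any invariant family $\Psi$, put $\Psi^{[n]}(x)=q_n(\Psi_M(ex))$. By (6), invariance and (7), $\Psi^{[\infty]}=\Psi_T$. Since $\Psi_M(ex)$ is a continuous function on $\bar\omega$,

$$\Psi_T=\bigsqcup_{n<\infty}\Psi^{[n]}.\tag{8}$$

We now compute these approximants. For a tuple $V$, the $k$th component of $p_n(V_M(ex))$ sends $a$ to $V_k^{[n]}(x,a)$. We may therefore write $V^{[n]}x$ for $p_n(V_M(ex))$. Unfolding unit and bind in $M$ gives $\Omega^{[n]}(x)=\bot$ and

$$\begin{aligned}\mathsf{val}(j,V)^{[n]}(x)&=\eta(j,V^{[n]}x),\\ \mathsf{call}(i,V,N)^{[0]}(x)&=\bot,\\ \mathsf{call}(i,V,N)^{[n+1]}(x)&=x_i\big(p_n(V_M(ex))\big)\triangleright\lambda(j,b).\,q_n\big(N_{j,M}(ex,eb)\big)\\&=x_i(V^{[n]}x)\triangleright\lambda(j,b).\,N_j^{[n]}(x,b).\end{aligned}$$

These are the equations of truncation. By induction on $n$, with an inner induction on the result type, $\Psi^{[n]}=[\![\mathrm{tr}(\Psi){\restriction}n]\!]_T$ for every invariant $\Psi$. Now (8) gives the result. ☐

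This completes the proof of Theorem 3.2. The proof shows that the theorem holds over any class $\mathcal K$ with the following properties:

> **(i)** $\mathcal K$ contains $\mathbf 1$;
>
> **(ii)** $\mathcal K$ is closed under forming probe monads;
>
> **(iii.a)** in the total setting, $\mathcal K$ contains $W$;
>
> **(iii.b)** in the partial setting, $\mathcal K$ is closed under forming fuel monads.

## 6. Continuation Monads and State Monads

The second-order results assume purity only for continuation monads $(X\Rightarrow O)\Rightarrow O$, with $O$ pointed in the partial setting, or for state monads $U\Rightarrow U\times X$. These classes do not satisfy **(ii)**. However, image liftings behave well when a monad is embedded in a larger one, and this lets us extend families to a class that does.

Fix a sequent, and let $\mathcal P$ be the set of sum types occurring in it. In the total setting, assume that their index sets are non-empty. Choosing a tag $j$ in each, define *default values* inductively by $d_P=(j,d_{B_j})$ and $(d_A)_i=\lambda a.\,\eta d_{P_i}$. Every logical relation relates default values to default values.

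A *presentation* of $T$ is a monad $T^\sharp$ with maps $s,r$ between $T(P^T)$ and $T^\sharp(P^T)$, for $P\in\mathcal P$, as in Section 3. Presentations of $T_1$ and $T_2$ are *compatible* if, for each span $\sigma$ between $T_1$ and $T_2$, there is a span $\sigma'$ between $T_1^\sharp$ and $T_2^\sharp$ such that $L_\sigma$ and $L_{\sigma'}$ satisfy (3).

**Lemma 6.1.** Let $\mathcal K\subseteq\mathcal K'$. Choose for each $T\in\mathcal K'$ a presentation with $T^\sharp\in\mathcal K$, trivial if $T\in\mathcal K$. Assume that any two presentations, each either chosen or trivial, are compatible. If Theorem 3.2 holds over $\mathcal K'$, it holds over $\mathcal K$ for the given sequent.

*Proof.* For $\Phi$ invariant over $\mathcal K$, put $\Phi^\flat_T=r\circ T^\sharp p\circ\Phi_{T^\sharp}\circ e$. This family extends $\Phi$. It is invariant over $\mathcal K'$ by compatibility and Lemma 3.3. So it is denoted by a strategy, and hence so is $\Phi$.

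Next, compare the chosen and the trivial presentation of $T$ along the identity span. Since $[\![t]\!]$ is invariant over all monads, the same reasoning gives $([\![t]\!]|_{\mathcal K})^\flat_T=[\![t]\!]_T$. As $\Phi\mapsto\Phi^\flat$ is monotone, uniqueness and the assertion on order pass from $\mathcal K'$ to $\mathcal K$. ☐

**Theorem 6.2.** Under the non-emptiness assumption above, Theorem 3.2 also holds:

(a) in both settings, over every class that contains the continuation monads;

(b) in the total setting, over the class of state monads.

*Proof.* (a) Let $\mathcal K'$ be the class of all monads. For $T\notin\mathcal K$, let $T^\sharp$ be the continuation monad with $O=\prod_{P\in\mathcal P}T(P^T)$. The formula

$$s(m)(\kappa)=\big(m\triangleright\lambda a.\,\kappa(a)_P\big)_{P\in\mathcal P}$$

defines a monad morphism $s:T\to T^\sharp$. Let $\kappa_P(a)\in O$ have $\eta a$ at coordinate $P$, and a fixed element ($\bot$, or $\eta d_{P'}$) at every other coordinate $P'$. On $T^\sharp(P^T)$, put $r(u)=u(\kappa_P)_P$. Then $r\circ s=\mathrm{id}$.

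So in each chosen or trivial presentation, $s$ is a monad morphism with retraction $r$. Given a span $\sigma$, let $\sigma'_l=s_l\circ\sigma_l$. The inverse image of $L_{\sigma'}R_P$ under $(s_1,s_2)$ is closed and contains $\eta R_P$. This gives the first half of (3).

The direct image of $L_\sigma R_P$ is a subobject, because of the retractions. It contains $\eta R_P$. It is also closed, since each map into it factors through $(s_1,s_2)$ by means of $(r_1,r_2)$. It therefore contains $L_{\sigma'}R_P$, which gives the second half of (3). Lemma 6.1 applies.

(b) Let $\mathcal K'$ consist of the monads that have an injective monad morphism into some $\mathrm{St}_{U,E}$. It contains the state monads, $\mathbf 1$ and $W$.

To check **(ii)**, let $T\subseteq\mathrm{St}_{U,E}$. We embed $H[T,C,Y]$ in the monad with states $U+\{\mathsf{ask}\}+\sum_iY_i\times U$ and exceptions $E+\{*\}+\sum_iC_i$. The element $(m,g)$ acts as follows.

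— From $u\in U$, it yields $m(u)$.

— From any other state, if $g=\mathsf{ret}\,a$, it returns $a$ and keeps the state.

— If $g=(i,c,\kappa)$, it yields $\mathsf{stop}(i,c)$ from $\mathsf{ask}$, and $\kappa(y)(u)$ from $(i,y,u)$.

— In all remaining cases, it yields $\mathsf{stop}\,*$.

This action determines $(m,g)$ and preserves units. It preserves bind: after $\mathsf{ret}\,a$ a state outside $U$ is unchanged, and in every other case the computation stops or continues in $U$, where only first components act. So Theorem 3.2 holds over $\mathcal K'$.

We now present each $T\subseteq\mathrm{St}_{U,E}$ that is not a state monad. Let $T^\sharp$ be the state monad on $U+E$. Call $m\in T^\sharp X$ *absorbing* if it leaves every state in $E$ unchanged. For such $m$, obtain $\theta m\in\mathrm{St}_{U,E}X$ by restricting to initial states in $U$ and reading a final state in $E$ as an exception. The absorbing $m$ with $\theta m\in TX$ form a submonad $F$ of $T^\sharp$, and $\theta:F\to T$ is a monad morphism.

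For $d\in X$, let $s_d:TX\to FX$ be the section of $\theta$ that returns the value $d$ whenever the final state is in $E$. It satisfies $Fh\circ s_d=s_{hd}\circ Th$. At $P^T$, take $s=s_{d_P}$, and let $r$ be any function extending $\theta$. Trivial presentations have the same form, with $F=T$ and $\theta=s_d=\mathrm{id}$.

Given a span $\sigma$ with apex $S$, let $\sigma'$ have apex

$$S'X=\{(m_1,u,m_2)\in F_1X\times SX\times F_2X\mid\theta m_l=\sigma_lu\text{ for }l=1,2\},$$

with the outer projections as legs. We use the description of both liftings as images, from Lemma 3.1(b). If $(m_1,u,m_2)\in S'R_P$ witnesses a pair, then $u$ witnesses its image under $(r_1,r_2)$. If $u\in SR_P$ witnesses a pair, then $(s_d\sigma_1u,\ u,\ s_d\sigma_2u)$ witnesses its image under $(s_1,s_2)$, where $d=(d_P,d_P)\in R_P$. So (3) holds, and Lemma 6.1 applies. ☐

## 7. Examples

### 7.1. *Order two.*

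For sets $A,B,C$, the type $(A\to\mathsf TB)\to\mathsf TC$ is the sequent $\prod_{a\in A}(1\to\mathsf TB)\vdash C$. All tuples are empty, and the context never grows. A strategy is thus a tree whose leaves are results in $C$, or $\Omega$, and whose inner nodes are questions in $A$ with one child for each answer in $B$. We recover the known representation for discrete base types.

### 7.2. *The computational lambda-calculus.*

In the total setting, suppose that all index sets are finite. Strategies are then well-founded and finitely branching, hence finite. By (1), each is a term of Moggi's calculus with finite sums. Conversely, terms are pure, by the usual induction on typing derivations.

Theorem 3.2 is therefore a converse to the Basic Lemma of (Goubault-Larrecq et al., 2008) at these types. A family over all monads on sets is definable if and only if it preserves all the image liftings (2).

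### 7.3. *PCF.*

We work in the partial setting, and consider PCF with one ground type $\iota$ of natural numbers. Translate $\tau=\tau_1\to\dots\to\tau_n\to\iota$ to the interface type with a single index

$$\tau^\circ=(\tau_1^\circ\times\dots\times\tau_n^\circ\to\mathsf T\mathbb N).$$

The strategies of the corresponding sequent are the PCF Böhm trees of type $\tau$ (Amadio and Curien, 1998). So the dcpo of these trees is isomorphic to the dcpo of pure families, whose definition involves neither terms nor games.

At the monad $X\mapsto X_\bot$, the type $\tau^\circ$ denotes the domain $D_\tau$ of Scott's continuous model, up to currying. Let $\mathrm{Pur}_\tau\subseteq D_\tau$ be the set of elements that extend to a pure family over all monads.

We use two classical results. A closed term of type $\iota$ evaluates to $n$ if and only if it denotes $n$ (Plotkin, 1977). For closed terms, $M$ is observationally below $N$ if and only if, for all closed arguments $\vec K$ giving type $\iota$, whenever $M\vec K$ evaluates to a numeral, $N\vec K$ evaluates to the same numeral (Milner, 1977).

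**Corollary 7.1.** For every PCF type $\tau=\tau_1\to\dots\to\tau_n\to\iota$:

(a) $\mathrm{Pur}_\tau$ is the set of denotations in $D_\tau$ of PCF Böhm trees;

(b) a compact element of $D_\tau$ is PCF-definable if and only if it belongs to $\mathrm{Pur}_\tau$;

(c) for closed terms $M,N$ of type $\tau$, $M$ is observationally below $N$ if and only if $[\![M]\!]d_1\cdots d_n\sqsubseteq[\![N]\!]d_1\cdots d_n$ for all $d_i\in\mathrm{Pur}_{\tau_i}$.

*Proof.* Item (a) is immediate from Theorem 3.2.

PCF can be interpreted over any monad, using $\eta$ for numerals, bind for arithmetic and conditionals, and least fixed points for recursion. Logical relations at PCF types contain $(\bot,\bot)$ and are closed under directed suprema, so this interpretation is pure. Hence definable elements belong to $\mathrm{Pur}_\tau$.

Each Böhm tree is the directed supremum of the trees below it that have finitely many nodes other than $\Omega$. The order-isomorphism of Theorem 3.2 preserves this supremum, and directed suprema of pure families are pointwise. Each of these finite trees is definable in $D_\tau$ by nested conditionals. So every element of $\mathrm{Pur}_\tau$ is a directed supremum of definable elements.

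Item (b) follows by compactness. By continuity, the condition in (c) is equivalent to its restriction to definable $d_i$. The two results quoted above identify that restriction with the observational preorder. ☐

The same proof applies with the booleans as ground type. There the observational preorder is undecidable (Loader, 2001). By (c), membership in $\mathrm{Pur}_\tau$, given $\tau$ and an element of the finite set $D_\tau$, is then undecidable too. So no effective finite test can replace the quantification over monads.

## 8. Related work

The closest results are those of (Hofmann et al., 2010) and (Bauer et al., 2013), from which we take the definition of purity and the problem. Relations compatible with unit and bind also underlie the free theorems of (Voigtländer, 2009). A general categorical representation theorem is given in (Jaskelioff and O'Connor, 2015), again at order two.

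Classical characterizations of definability at all types use Kripke relations (Plotkin, 1980; Jung and Tiuryn, 1993). For PCF, ordinary relations of finite arity give a characterization up to order two (Sieber, 1992), and Kripke relations of varying arity give a fully abstract model (O'Hearn and Riecke, 1995). The latter method is extended to effectful calculi in (Kammar et al., 2022). Kripke relations are also used in (Atkey, 2009) to recover syntax with binders from parametricity. Our relations are binary and have no worlds. In exchange, the functional must be given at many monads.

The lifting of Section 3 is that of (Goubault-Larrecq et al., 2008). Describing it as a least closed relation is in the spirit of the free liftings of (Kammar and McDermott, 2018).

Proving definability by decomposition followed by approximation is the method of (Abramsky et al., 2000), axiomatized in (Abramsky, 2000). Here both steps are derived from invariance, by means of the probe and fuel monads. Type-indexed conversions go back at least to (Meyer and Wand, 1985), and are studied for monads in (Filinski, 2007). Counting steps is familiar from (Appel and McAllester, 2001). What we need from it is continuity at infinite fuel.

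## 9. Conclusions

A functional of any order that preserves the binary logical relations for monadic types is given by a unique strategy, with or without recursion. The relations obtained as images along monad morphisms are enough to force this.

Our base types are discrete, and we have not treated recursive types of mixed variance. Nor have we treated state monads alone in the partial setting. There a call followed by divergence cannot be told apart from divergence, so a representation could only hold up to a quotient of strategies.
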